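# Failure of the energy equality for Leray–Hopf solutions of the forced Navier–Stokes equations on every three-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Leray–Hopf solutions of the three-dimensional Navier–Stokes equations that violate the energy equality. The datum is smooth. The force is arbitrarily small in the natural class $L^1_tL^2_x$ and does no work. The solution keeps almost all its energy until a time $T$, and then loses it at one point or on a Cantor set of any prescribed dimension below one. The construction is explicit and local, so it works on $\mathbb R^3$, on hyperbolic space, and on every Riemannian three-manifold. It also separates the classical notions of weak solution and shows that the classical criteria for energy equality are sharp.

## 1. Introduction

Let $(M,g)$ be a smooth Riemannian three-manifold without boundary, not necessarily complete. Examples are $\mathbb R^3$, $\mathbb T^3$, $\mathbb H^3$ and their open subsets. Fix $\nu>0$ and consider

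$$
\partial_tu+\nabla_uu+\nu\mathcal Lu+\operatorname{grad}p=f,\qquad \operatorname{div}u=0. \tag{1}
$$

Here $\mathcal L=2\operatorname{Def}^*\operatorname{Def}$ and $\operatorname{Def}u$ is the symmetric part of $\nabla u$. In flat space $\mathcal Lu=-\Delta u$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product.

We take $f\in L^1_tL^2_x$. For such forces the Leray–Hopf existence theory applies, and both the Stokes system and the planar Navier–Stokes system satisfy the energy equality.

Let $\mathsf H$ and $\mathsf V$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence-free fields. A *weak solution* is a field $u\in C_{\rm weak}([0,T'];\mathsf H)\cap L^2(0,T';\mathsf V)$ that satisfies (1) against divergence-free test fields. Put

$$
\mathcal E(t)=\tfrac12\|u(t)\|^2+2\nu\int_0^t\|\operatorname{Def}u\|^2-\int_0^t(f,u).
$$

If there is a pressure $p\in L^{3/2}_{\rm loc}$, define the local energy defect

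$$
\mathbf D=f\cdot u-2\nu|\operatorname{Def}u|^2-\partial_t\tfrac{|u|^2}2-\operatorname{div}\Big[\big(\tfrac{|u|^2}2+p\big)u-2\nu(\operatorname{Def}u)u\Big].
$$

A weak solution

- is *Leray–Hopf* if $\mathcal E(t)\le\mathcal E(0)$ for all $t$;
- satisfies the *strong energy inequality* if $\mathcal E(t)\le\mathcal E(s)$ for $s=0$ and almost every $s$, and all $t\ge s$;
- is *suitable* if, in addition, $\mathbf D\ge0$;
- satisfies the *energy equality* if $\mathcal E$ is constant.

Whether the energy inequality can be strict is a question going back to the work of Leray [17] and Hopf [12].

### Previous results

Chan and Czubak [4] found solutions $\psi(t)\,dF$ on $\mathbb H^2$, with $F$ harmonic and $\psi$ arbitrary. These can lose more energy than viscosity accounts for, can start moving from rest, and are not determined by their smooth data. The authors asked what happens to the Leray–Hopf framework on $\mathbb H^3$. Their mechanism needs $L^2$ harmonic fields, which $\mathbb H^3$ lacks [15], and a suitable weak formulation removes it [5]. It extends to certain other three-manifolds [19].

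On $\mathbb R^3$, Albritton, Brué and Colombo [1] proved non-uniqueness of Leray–Hopf solutions with $f\in L^1_tL^2_x$. Recent preprints remove the force, using singular data [3, 13, 14]. All these solutions satisfy the energy equality, as do the forced singular solutions of [11]. Blow-up with a smooth force was announced by OpenAI in September 2026 (see [16]), but its collapsing core carries no energy atom [23].

The energy equality holds under additional regularity assumptions [6, 18, 20, 25]. The convex integration solutions of [2] have arbitrary energy profiles, but are not known to lie in $L^2_tH^1_x$. The closest result to ours is due to Cheskidov and Luo [7]; see also [8]. They obtain an energy jump with finite dissipation and $f\in L^{2-\epsilon}_tH^{-1}_x$, a class of forces outside the Leray–Hopf existence theory. To my knowledge, no three-dimensional counterexample was known within that theory, apart from the harmonic-field effect above.

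### Results

**Theorem 1.** Let $O\subset M$ be open and nonempty, and let $d\in[0,1)$ and $\eta\in(0,1)$. There exist $T\in(0,1)$, $q>1$ and a smooth solution $(u,p,f)$ of (1) on $[0,T)\times M$, supported in a fixed compact subset of $O$, with the following properties.

**(a)** $\|u(0)\|=1$ and $\|f\|_{L^q(0,T;L^2)}+\|\mathcal Lu\|_{L^q(0,T;L^2)}<\eta$.

**(b)** The force does no work: $(f(t),u(t))=0$ for all $t<T$.

**(c)** As $t\uparrow T$, we have $u(t)\rightharpoonup0$ in $L^2$ and $|u(t)|^2\,d\mathrm{vol}\rightharpoonup e\,\mathfrak m$, where $e>1-\eta$. If $d=0$, then $\mathfrak m$ is a Dirac mass. If $d>0$, it is the natural probability measure on a self-similar Cantor subset of a geodesic, of dimension $d$.

**(d)** $\|u(t)\|_{L^\infty}\le C(T-t)^{-\frac{3-d}{5-d}-\eta}$ and $\|u(t)\|_{H^3}\le C(T-t)^{-\frac6{5-d}-\eta}$.

Extend $(u,p,f)$ by zero for $t\ge T$. Then $u$ is a suitable Leray–Hopf solution, and

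$$
\mathcal E(t)=\tfrac12-\tfrac e2\mathbf 1_{t\ge T},\qquad \mathbf D=\tfrac e2\,\delta_T\otimes\mathfrak m. \tag{2}
$$

Moreover, **no** weak solution with datum $u(0)$ and force $f$ satisfies the energy equality on $[0,T]$.

Thus no selection procedure can yield equality at every time for all $f\in L^1_tL^2_x$; compare the existence result announced in [22].

**Theorem 2.** On every $M$, each of the following occurs with a force arbitrarily small in $L^1_tL^2_x$.

**(a)** A suitable Leray–Hopf solution with smooth datum vanishes at one time $T$ and has norm close to $1$ at every other time. If the Ricci curvature is bounded above, as on $\mathbb R^3$ and $\mathbb H^3$, the same datum and force have a second Leray–Hopf solution whose norm stays close to $0$ after $T$.

**(b)** A solution satisfies the strong energy inequality but is not suitable.

**(c)** A Leray–Hopf solution violates the strong energy inequality.

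**(d)** A weak solution with zero datum has norm close to $1$ at all positive times of its interval of definition. In particular, it is not Leray–Hopf.

So all three phenomena of [4] occur on $\mathbb H^3$ once an arbitrarily small force is allowed, and curvature plays no role.

**Corollary 3.** On $\mathbb R^3$ or $\mathbb T^3$, the energy equality fails for some Leray–Hopf solution with $f\in L^1_tL^2_x$ in each of these settings:

**(a)** $u\in L^{q_1}_tL^{q_2}_x$, for any given $q_1\ge1$ and $q_2\ge2$ with $2/q_1+2/q_2>1$;

**(b)** $u\in L^3_tB^s_{3,\infty}$, for any given $s<1/3$;

**(c)** $-\Delta$ is replaced by $(-\Delta)^s$, for any given $0<s<5/4$.

These thresholds match the positive results. For (a), these are the criteria of Lions and Shinbrot, $2/q_1+2/q_2\le1$ with $q_2\ge4$ [20, 25]. For (b), it is the Onsager criterion [6]. For (c), the same criterion applies when $s\ge5/4$, because $L^\infty_tL^2_x\cap L^2_tH^{5/4}_x\subset L^3_tH^{5/6}_x$.

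Our force is not smooth at time $T$. We do not settle the problem for $f=0$, for smooth $f$, or for $f\in L^2_tH^{-1}_x$.

### The mechanism

A thin, rapidly swirling cylindrical shell creates suction inside itself. The enclosed fluid is pulled along the axis and pushes the shell outward. Since angular momentum is conserved, the shell gives almost all its energy to two axial streams, which pass each other in nested layers. At this stage a small force can replace the spent shell by a new one. The motion then runs in reverse and loads the new shell at a smaller radius. A thin shell has almost no mass, so it can also be shortened or cut into pieces at small cost. We repeat this infinitely often with summable costs.

Several ideas are borrowed. Steering an ideal fluid by forces small in $L^2$ goes back to Shnirelman [26]. A cascade passing on almost all its energy appears in Tao's averaged model [27], and a Cantor iteration in Scheffer's work [24]. We use the long-wave approximation for vortices (see [21]) and material layer coordinates (see [28]). The link between energy jumps and non-uniqueness was noted in [7], and the defect $\mathbf D$ is that of [9]. The operator $\mathcal L$ comes from [10]. The proof of Theorem 1 is self-contained.

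## 2. Slender flows

Let $\Pi=[0,\infty)\times\mathbb R$, with coordinates $(y,z)$. A *state* is a pair $P=(\psi,\Gamma)$ of smooth compactly supported functions on $\Pi$, with $\psi(0,z)=0$ and $\Gamma=0$ near $y=0$. A *flow* is a smooth curve of states on a compact time interval. No equation is imposed. Define

$$
w=\psi_y,\qquad v=-\psi_z,\qquad D=\partial_t+v\partial_y+w\partial_z,\qquad p=-\int_y^\infty\frac{\Gamma^2}{4y'^2}\,dy',
$$

$$
\|P\|^2=\int_\Pi\Big(w^2+\frac{\Gamma^2}{2y}\Big),\qquad
\operatorname{cost}=\int\Big(\|Dw+p_z\|_{L^2(\Pi)}+\Big\|\frac{D\Gamma}{\sqrt{2y}}\Big\|_{L^2(\Pi)}\Big)dt.
$$

**Lifting to $\mathbb R^3$.** Write $x=(x_1,x_2,z)$, $x_h=(x_1,x_2,0)$, $x_h^\perp=(-x_2,x_1,0)$ and $y=|x_h|^2/2$. The function $c=v/(2y)$ is smooth, since $v$ vanishes at $y=0$. The field

$$
u=c\,x_h+\frac{\Gamma}{2y}\,x_h^\perp+w\,e_z
$$

is smooth, compactly supported and divergence free, and $\|u\|^2=2\pi\|P\|^2$. The radial derivative of $p$ is $\Gamma^2/|x_h|^3$, which cancels the centrifugal term. Hence

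$$
\partial_tu+u\cdot\nabla u+\nabla p=(Dw+p_z)\,e_z+\frac{D\Gamma}{2y}\,x_h^\perp+(Dc+c^2)\,x_h. \tag{3}
$$

The cost controls the first two terms in $L^1_tL^2_x$. The third will be small because our flows will be slender.

**Symmetries.** For $\alpha,\beta,\kappa>0$ let

$$
S_{\alpha,\beta,\kappa}(\psi,\Gamma)=(\alpha\kappa\,\psi,\ \sqrt\alpha\,\kappa\,\Gamma)\Big(\frac{\kappa t}\beta,\frac y\alpha,\frac z\beta\Big).
$$

This multiplies $w$ and $\Gamma/\sqrt{2y}$ by $\kappa$, and $p$ by $\kappa^2$. It multiplies both norm and cost by $\kappa\sqrt{\alpha\beta}$. Translations in $z$ preserve cost. So does the *reversal* $(\psi,\Gamma)(t_*-t,y,-z)$, which changes the signs of $D$ and $\partial_z$.

**Tame families.** Our flows depend on a small parameter $\varepsilon$. All estimates are uniform in the auxiliary parameters $\varepsilon'$ and $\delta$ introduced below. A family of flows or states is *tame* if, for constants independent of $\varepsilon$:

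- its support lies in $\{y+|z|\le\varepsilon^{-C}\}$, and $\Gamma=0$ for $y\le1/C$;
- its $C^j$ norm in all variables is at most $\varepsilon^{-C_j}$, for every $j$;
- its duration is at most $C$.

Then $p$, $c$ and the lift $u$ obey derivative bounds of the same form.

For tame families of states, write $P\to Q$ if there is a tame family of flows, supported in $|z|\le8$, that equals $P$ near its initial time, equals $Q$ near its final time, and has cost $O(\varepsilon^{1/2})$. This relation is transitive. It is preserved by each fixed scaling $S_{\alpha,1,\kappa}$.

Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,\frac12]$ and $\zeta=0$ on $[1,\infty)$.

**Lemma 4 (gluing).** Let $P(t)$ be a tame flow on a fixed interval $[0,t_*]$, with cost $O(\varepsilon^{1/2})$. Let $Q_0,Q_1$ be tame states with $\|Q_0-P(0)\|+\|Q_1-P(t_*)\|\lesssim\varepsilon^{1/2}$. If all are supported in $|z|\le8$, then $Q_0\to Q_1$.

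*Proof.* On a short interval $[0,s]$, replace $P(t)$ by $P(t)+\zeta(t/s)(Q_0-P(t))$. The terms in which $\partial_t$ hits $\zeta(t/s)$ contribute at most

$$
C\sup_{t\le s}\|Q_0-P(t)\|\lesssim\varepsilon^{1/2}+s\varepsilon^{-C}
$$

to the cost. The other terms contribute $O(s\varepsilon^{-C})$ on $[0,s]$, with $C$ independent of $s$. Take $s$ to be a high power of $\varepsilon$, and do the same at $t_*$. ∎

## 3. Two operations on thin shells

Put

$$
G_\varepsilon(z)=\sqrt{(1-z^2)_+}\,\Big[1-\zeta\Big(\frac{1-|z|}{4\varepsilon}\Big)\Big].
$$

This function is smooth and even, and vanishes for $|z|\ge1-2\varepsilon$. It satisfies $G_\varepsilon^2=1-z^2$ for $|z|\le1-4\varepsilon$, and $|(G_\varepsilon^2)'|\le C$ everywhere.

Let $\theta=\varepsilon^\Lambda$, where the absolute constant $\Lambda\ge10$ is chosen in Lemma 5. For $\Phi\in C_c^\infty(\mathbb R^2)$, the *shell* $[\Phi]$ is the state

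$$
\psi=0,\qquad \Gamma=\theta^{-1/2}\,\Phi\Big(\frac{y-1}\theta,z\Big).
$$

A *profile* is a function $\gamma\in C_c^\infty((3,4))$, independent of $\varepsilon$, with $\int\gamma^2=4$. The *standard shell* is

$$
Z_\varepsilon[\gamma]=[\gamma(\sigma)G_\varepsilon(z)].
$$

It is tame, and $\|Z_\varepsilon[\gamma]\|^2=\frac83+O(\varepsilon)$.

Fix an even, nonnegative $\rho\in C_c^\infty((-1,1))$ with integral one. Put $\rho_\delta(z)=\delta^{-1}\rho(z/\delta)$ and

$$
F_\delta(y,z)=2\Big(1-\frac y{\rho_\delta(z)}\Big)\mathbf 1_{\{0<y<2\rho_\delta(z)\}}.
$$

Then $\|F_\delta\|_{L^2(\Pi)}^2=\frac83$. The next lemma converts the swirl of a standard shell into this axial motion.

**Lemma 5 (release).** Let $\gamma$ be a profile and let $\delta\in[\varepsilon^3/2,4\varepsilon^3]$. There is a tame flow on $[0,1]$, supported in $|z|\le4$, that starts at $Z_\varepsilon[\gamma]$, has cost $O(\varepsilon^{1/2})$, and ends with

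$$
\Gamma(1)=0,\qquad \|w(1)-F_\delta\|_{L^2(\Pi)}\lesssim\varepsilon^{1/2}.
$$

*Proof.* Write $G=G_\varepsilon$. Until Step 3, treat $\theta\le\varepsilon^{10}$ as a free parameter.

**Step 1: the layers.** Set

$$
L(t)=1-t^2,\qquad b(t)=L(t)+\varepsilon\zeta\Big(\frac{1-t}\varepsilon\Big),\qquad a(t)=1-\zeta\Big(\frac{1-t}{2\varepsilon}\Big).
$$

Then $\varepsilon/2\le b\le1$, and $b=L\ge\varepsilon$ for $t\le1-\varepsilon$. Also $a=1$ for $t\le1-2\varepsilon$, and $a=0$ for $t\ge1-\varepsilon$.

We label fluid layers by $\sigma\ge0$. The labels $[0,2]$ carry the axial streams and the labels $[3,4]$ carry the shell. Choose $\chi\in C_c^\infty((2,5))$ with $0\le\chi\le1$ and $\chi=1$ on $[3,4]$. Define

$$
\mu(\sigma)=1-\zeta\Big(\frac{1-|\sigma-1|}\varepsilon\Big),\qquad
X=L(t)(\sigma-1)\,\zeta\Big(\frac{\sigma-1}2\Big),\qquad
B=1+(b-1)\chi(\sigma).
$$

Thus $\mu=1$ for $|\sigma-1|\le1-\varepsilon$, and $\mu=0$ for $|\sigma-1|\ge1-\varepsilon/2$. Also $\varepsilon/2\le B\le1$. The axial velocity and the thickness of layer $\sigma$ are

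$$
W=X_t+\frac{B_t}B(z-X),\qquad h=\frac\theta B+\mu(\sigma)\rho_\delta(z-X).
$$

Each summand of $h$ satisfies $h_t+(hW)_z=0$. For the second summand, use that $B=1$ on the support of $\mu$. Put

$$
Y=\int_0^\sigma h\,d\sigma',\qquad J=\int_0^\sigma hW\,d\sigma'.
$$

Since $h\ge\theta$, the map $\sigma\mapsto y=Y(t,\sigma,z)$ is a diffeomorphism of $[0,\infty)$. Define $\Psi$ by $\Psi(t,Y,z)=J$. Differentiating, and using $J_z=-Y_t$, gives

$$
\Psi_y=W,\qquad-\Psi_z=Y_t+WY_z.
$$

Our flow is

$$
\psi=\zeta(|z|/4)\,\zeta(\theta y)\,\Psi,\qquad
\Gamma=\theta^{-1/2}a(t)\gamma(\sigma)G(z/b(t)).
$$

We have $Y(t,5,z)\lesssim\varepsilon^{-3}$, so $\zeta(\theta y)=1$ for $\sigma\le5$. In the region $\sigma\le5$, $|z|\le2$ both cutoffs equal one. There, in the coordinates $(t,\sigma,z)$,

$$
D=\partial_t+W\partial_z,\qquad w=W,\qquad Dw=X_{tt}+\frac{B_{tt}}B(z-X). \tag{4}
$$

**Step 2: the shell stays cylindrical.** Suppose $t\le1-\varepsilon$ and $|z|\le(1-2\varepsilon)L$. Since $\delta/L\le4\varepsilon^2$, we have $\mu=1$ wherever $\rho_\delta(z-L(\sigma-1))\ne0$. Therefore

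$$
\int_0^2\mu(\sigma)\rho_\delta(z-L(\sigma-1))\,d\sigma=\frac1L.
$$

For such $(t,z)$ and all $\sigma\ge2$, it follows that

$$
Y=\bar Y(t,\sigma):=\frac1L+\theta\int_0^\sigma\frac{d\sigma'}B,
$$

which is independent of $z$. This region contains the support of $\Gamma$.

At $t=0$ we have $W=0$ and $\bar Y=1+\theta\sigma$. So the flow starts at $Z_\varepsilon[\gamma]$.

On the shell $dy=(\theta/L)\,d\sigma$. Hence, for $t\le1-\varepsilon$,

$$
p=-\frac{a^2}L\,G(z/L)^2K(t,y),\qquad
K(t,y)=\int_{\{\sigma\in[3,4]:\ \bar Y>y\}}\frac{\gamma^2}{4\bar Y^2}\,d\sigma. \tag{5}
$$

At later times $p=0$. We have $0\le K\le L^2$, and $K=L^2(1+O(\theta/\varepsilon))$ for $y\le\bar Y(t,2)$. In particular $|p_z|\le C$ everywhere. Also $p_z=0$ if $\sigma\ge4$ or $|z|\ge1$.

On the shell $W=b'z/b$, so $D(z/b)=0$ and $D\Gamma=\theta^{-1/2}a'\gamma\,G(z/b)$. Since $y\ge1/L$ there,

$$
\big\|D\Gamma/\sqrt{2y}\big\|_{L^2(\Pi)}\lesssim|a'|\,L^{1/2}.
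$$

On the support of $a'$ we have $L\le4\varepsilon$, and $\int|a'|=1$. So this term costs $O(\varepsilon^{1/2})$.

**Step 3: the fluid outside the streams.** Split the measure $dy\,dz=h\,d\sigma\,dz$ as $m_0+m_1$, where

$$
m_0=\frac\theta B\,d\sigma\,dz,\qquad m_1=\mu(\sigma)\rho_\delta(z-X)\,d\sigma\,dz.
$$

We claim that, for an absolute exponent $C_0$ and uniformly in $\theta$ and $t$,

$$
\|w\|_{L^2(m_0)}+\|Dw+p_z\|_{L^2(m_0)}\lesssim\theta^{1/2}\varepsilon^{-C_0}. \tag{6}
$$

Everything vanishes for $|z|\ge4$. There are three remaining regions.

- *$\sigma\le5$ and $|z|\le2$.* The $m_0$-measure is $O(\theta/\varepsilon)$. By (4) and (5), both integrands are bounded by a fixed power of $1/\varepsilon$.

- *$\sigma\le5$ and $2\le|z|\le4$.* The measure is again $O(\theta/\varepsilon)$. Here $h=\theta/B$, so $\psi=\theta\hat\psi(t,y/\theta,z)$, where $\hat\psi$ is independent of $\theta$ and has $C^2$ norm at most $\varepsilon^{-C}$. The powers of $\theta$ cancel in $w=\psi_y$ and in $Dw=\psi_{yt}+\psi_y\psi_{yz}-\psi_z\psi_{yy}$.

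- *$\sigma\ge5$.* Here $W=0$, so $\psi=\zeta(\theta y)\zeta(|z|/4)J(t,5,z)$. The $C^1$ norm of $J(t,5,z)$ on $|z|\le4$ is at most $\varepsilon^{-C}$, uniformly in $\theta$. Thus $|w|+|Dw|\lesssim\theta\varepsilon^{-C}$, on a set of area at most $8/\theta$.

This proves (6). Fix $\Lambda=2C_0+10$ and $\theta=\varepsilon^\Lambda$, so that (6) is $O(\varepsilon)$. The flow is now tame. Indeed, its formulas have polynomially bounded derivatives, and so does the inverse of $\sigma\mapsto Y$, because $h\ge\varepsilon^\Lambda$.

**Step 4: the streams.** On the support of $m_1$, formula (4) gives $Dw=-2(\sigma-1)$. So $Dw+p_z$ is bounded there.

Suppose also that $t\le1-2\varepsilon$ and $|\sigma-1|\le1-5\varepsilon$. Then $z/L=\sigma-1+O(\varepsilon^2)$ and $|z/L|\le1-4\varepsilon$. By (5),

$$
p_z=\frac{2z}L\big(1+O(\theta/\varepsilon)\big)=2(\sigma-1)+O(\varepsilon^2).
$$

Thus $Dw+p_z=O(\varepsilon^2)$. The excluded labels have $m_1$-measure $O(\varepsilon)$, and the excluded times have length $2\varepsilon$. Consequently

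$$
\int_0^1\|Dw+p_z\|_{L^2(m_1)}\,dt\lesssim\varepsilon^{1/2}.
$$

With Steps 2 and 3, this proves the cost bound.

**Step 5: the final state.** At $t=1$ we have $\Gamma=0$ and $X=0$. On the support of $m_1$,

$$
w=2(1-\sigma),\qquad Y=\rho_\delta(z)\int_0^\sigma\mu+\theta\sigma.
$$

Where $\rho_\delta\ge1$, this gives $Y/\rho_\delta=\sigma+O(\varepsilon)$ and $0<Y/\rho_\delta\le\sigma+2\theta<2$. Hence $F_\delta=w+O(\varepsilon)$ there. The set $\{\rho_\delta<1\}$ has $m_1$-measure at most $4\delta$. Therefore

$$
\|w-F_\delta\|_{L^2(m_1)}\lesssim\varepsilon.
$$

It follows that

$$
\|F_\delta\|^2_{L^2(m_1)}=\int_0^24(1-\sigma)^2\mu\,d\sigma+O(\varepsilon)=\tfrac83+O(\varepsilon).
$$

Since $\|F_\delta\|_{L^2(\Pi)}^2=\frac83$, we get $\|F_\delta\|^2_{L^2(m_0)}\lesssim\varepsilon$. Together with (6), this proves the last assertion. ∎

The second operation rearranges a shell by an area-preserving map.

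**Lemma 6 (sliding).** Fix $\mathcal H\in C_c^\infty(\mathbb R\times(-8,8))$, and let $\varphi_s$ be the flow of $(\dot\sigma,\dot z)=(-\mathcal H_z,\mathcal H_\sigma)$. Let $[\Phi]$ be a tame family of shells. Assume that $\Phi$ is supported in a fixed compact subset of $\mathbb R\times(-8,8)$ and that $|\nabla(\Phi^2)|\le C$. Then

$$
[\Phi]\to[\Phi\circ\varphi_1^{-1}],
$$

and the new family satisfies the same assumptions.

*Proof.* For $0\le t\le2\varepsilon$, put $s(t)=1-\zeta(t/\varepsilon)$. With $\sigma=(y-1)/\theta$, set

$$
\psi=\theta s'(t)\mathcal H(\sigma,z),\qquad
\Gamma=\theta^{-1/2}\big(\Phi\circ\varphi_{s(t)}^{-1}\big)(\sigma,z).
$$

This flow is tame and is stationary near both endpoints. We have $D\Gamma=0$, and $Dw=O(\varepsilon^{-2})$ on a set of area $O(\theta)$. The bound on $\nabla(\Phi^2)$ gives $|p_z|\le C$, and $p$ is supported in a fixed bounded set. So the cost is $O(\theta^{1/2}\varepsilon^{-1}+\varepsilon)=O(\varepsilon)$. The last assertion holds because $\varphi_1$ is a fixed diffeomorphism. ∎

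We use this lemma for squeezes, generated by multiples of $(\sigma-\sigma_0)z$, and for shears, generated by functions of $\sigma$ alone or $z$ alone. In each application the relevant trajectories stay in a fixed compact subset of $\{|z|\le2\}$. We cut off the Hamiltonian outside a neighbourhood of that set.

## 4. One generation of the cascade

**Lemma 7.** For any profiles $\gamma,\gamma_1$ and any $\varepsilon'\in[\varepsilon/2,\varepsilon]$,

$$
Z_\varepsilon[\gamma]\to S_{1/2,1,\sqrt2}\,Z_{\varepsilon'}[\gamma_1].
$$

*Proof.* The function $\gamma_2(\sigma)=\sqrt2\,\gamma_1(2\sigma-3)$ is a profile. Put $\delta=\varepsilon^3$. Use Lemma 5 to release $Z_\varepsilon[\gamma]$ with parameter $\delta$, and $Z_{\varepsilon'}[\gamma_2]$ with parameter $\delta/2$. Apply $S_{1/2,2,1}$ to the second flow. Since

$$
F_{\delta/2}(2y,z/2)=F_\delta(y,z),
$$

both flows end with $\Gamma=0$ and with $w$ within $O(\varepsilon^{1/2})$ of $F_\delta$.

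Reverse the second flow. The standard shells and $F_\delta$ are even in $z$, so two applications of Lemma 4 give

$$
Z_\varepsilon[\gamma]\to S_{1/2,2,1}Z_{\varepsilon'}[\gamma_2]
=S_{1/2,1,\sqrt2}\big[\gamma_1(2\sigma-3)\,G_{\varepsilon'}(z/2)\big].
$$

The last shell has thickness parameter $(\varepsilon')^\Lambda$. Now apply Lemma 6 with the squeeze $(\sigma,z)\mapsto(2\sigma-3,z/2)$. ∎

Fix a profile $\gamma$, integers $N,n\ge1$, and $\beta>0$ with $N\beta\le1/10$. Put

$$
\alpha=2^{-n},\qquad\kappa=(N\alpha\beta)^{-1/2},\qquad S=S_{\alpha,\beta,\kappa},\qquad z_j=\frac{2j-1-N}N\quad(1\le j\le N).
$$

The maps $z\mapsto z_j+\beta z$ send $[-8,8]$ to disjoint subintervals of $[-1,1]$. Let $\mathcal T_j$ denote translation by $z_j$.

**Proposition 8.** Uniformly for $\varepsilon'\in[\varepsilon/2,\varepsilon]$,

$$
Z_\varepsilon[\gamma]\to\sum_{j=1}^N\mathcal T_j\,S\,Z_{\varepsilon'}[\gamma].
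$$

*Proof.* Choose $c_j$ so that the intervals $c_j+\beta[3,4]$ are disjoint and lie in $(3,4)$. Then

$$
\gamma_*(\sigma)=(N\beta)^{-1/2}\sum_j\gamma\Big(\frac{\sigma-c_j}\beta\Big)
$$

is a profile. Applying Lemma 7 $n$ times gives $Z_\varepsilon[\gamma]\to S_{\alpha,1,\alpha^{-1/2}}Z_{\varepsilon'}[\gamma_*]$.

Apply Lemma 6 to $Z_{\varepsilon'}[\gamma_*]$ three times:

1. Squeeze by $(\sigma,z)\mapsto(\sigma/\beta,\beta z)$.
2. Shear in $z$, by the amount $z_j$ where $\sigma\in c_j/\beta+[3,4]$.
3. Shear in $\sigma$, by the amount $-c_j/\beta$ where $|z-z_j|\le\beta$.

The result is

$$
\Big[(N\beta)^{-1/2}\sum_j\gamma(\sigma)\,G_{\varepsilon'}\Big(\frac{z-z_j}\beta\Big)\Big]
=\sum_j\mathcal T_j\,S_{1,\beta,(N\beta)^{-1/2}}Z_{\varepsilon'}[\gamma].
$$

Scaling by $S_{\alpha,1,\alpha^{-1/2}}$ completes the proof. ∎

## 5. Proof of Theorem 1

### Step 1: the infinite cascade

If $d=0$, take $N=1$ and $\beta$ small. If $d>0$, take $N$ large and $\beta=N^{-1/d}$. In both cases $N=\beta^{-d}$, and we may assume $N\beta\le1/10$.

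Choose $\alpha=2^{-n}\in(\beta^2/4,\beta^2/2]$ and write $\sqrt\alpha=\beta^{1+\lambda}$. Then $\lambda>0$, and $\lambda\to0$ as $\beta\to0$. Fix $\beta$ so small that

$$
\lambda<\min\{\eta/10,\ (1-d)/4\}.
$$

For generation $k$, define the length, radius, velocity and time scales

$$
\ell=\beta^k,\qquad r=\ell^{1+\lambda},\qquad
U=\kappa^k=\ell^{-\frac{3-d}2-\lambda},\qquad
\tau=\frac\ell U=\ell^{\frac{5-d}2+\lambda}.
$$

Note that $N^kr^2\ell=U^{-2}$. Put $\varepsilon_k=\ell^\omega$, with $\omega>0$ to be chosen small. We require $\beta^\omega\ge1/2$, so that $\varepsilon_{k+1}\in[\varepsilon_k/2,\varepsilon_k]$.

Take the flow of Proposition 8 with $(\varepsilon,\varepsilon')=(\varepsilon_k,\varepsilon_{k+1})$ and apply $S^k$. *Generation $k$* is the sum of its $N^k$ translates centred at the points $\sum_{i=0}^{k-1}\beta^iz_{j_i}$.

These translates, and their pressures, occupy disjoint intervals in $z$, so they do not interact. Scaling multiplies norm and cost by $N^{-k/2}$, and summing multiplies them by $N^{k/2}$. Thus generation $k$ has cost $O(\varepsilon_k^{1/2})$, initial squared norm $\frac83+O(\varepsilon_k)$, and duration $O(\tau)$. Its final state is the initial state of generation $k+1$.

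Run the generations $k\ge k_0$ on consecutive intervals $I_k$, starting at time zero. They are stationary near the junctions, so they form a smooth flow on an interval $[0,T_0)$. We have $T_0\to0$ as $k_0\to\infty$, and $T_0-t\lesssim\tau$ on $I_k$. Below, constants are independent of $k$ and $k_0$, and the exponents $C$ are also independent of $\omega$.

### Step 2: placing the flow in $M$

Take Fermi coordinates $(x_1,x_2,z)$ along a short geodesic segment in $O$, so that $g_{ij}=\delta_{ij}$ on the $z$-axis. Replace $x_1$ by $\int_0^{x_1}\sqrt{\det g}\,dx_1'$. In the new coordinates,

$$
\det g=1,\qquad |g_{ij}-\delta_{ij}|\lesssim|x_h|. \tag{7}
$$

In particular, the Riemannian and Euclidean divergences agree.

Apply one fixed scaling $S_{1,\beta_0,\kappa_0}$ to the whole cascade. Take $\beta_0$ small enough that its $z$-range fits in the chart, and take $\kappa_0^2\beta_0=3/(16\pi)$. This changes only constants.

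Let $(\bar u,\bar p)$ be the lift from Section 2. Tameness and scaling give, on $I_k$,

$$
|\partial^j\bar u|\lesssim\varepsilon_k^{-C}Ur^{-j}\quad(0\le j\le3),\qquad
|\bar p|+r|\partial\bar p|\lesssim\varepsilon_k^{-C}U^2. \tag{8}
$$

The supports lie in $|x_h|\lesssim\varepsilon_k^{-C}r$ and have volume $O(\varepsilon_k^{-C}U^{-2})$. For small $\omega$ and large $k_0$, they lie in a compact subset of the chart. Extend $\bar u$ and $\bar p$ by zero to $M$. By (7) and our normalization, $\|\bar u(0)\|\to1$ as $k_0\to\infty$.

### Step 3: the residual

Let $R=\partial_t\bar u+\nabla_{\bar u}\bar u+\operatorname{grad}\bar p$. We estimate it in $L^1(I_k;L^2)$.

- The first two terms of (3) contribute $O(\varepsilon_k^{1/2})$, by the cost bound.
- Both $c$ and $D$ scale like $\tau^{-1}$. So the last term of (3) is pointwise $O(\varepsilon_k^{-C}r\tau^{-2})$. It contributes $O(\varepsilon_k^{-C}r/(\tau U))=O(\varepsilon_k^{-C}\ell^\lambda)$.
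- The metric adds the Christoffel term and $(g^{ij}-\delta^{ij})\partial_j\bar p$. By (7) and (8), both are pointwise $O(\varepsilon_k^{-C}U^2)$. They contribute $O(\varepsilon_k^{-C}\tau U)=O(\varepsilon_k^{-C}\ell)$.

The bounds (8) also give

$$
\int_{I_k}\|\bar u\|_{H^2}\,dt\lesssim\varepsilon_k^{-C}\frac\tau{r^2}=\varepsilon_k^{-C}\ell^{\frac{1-d}2-\lambda},\qquad
\int_{I_k}\!\int_M\big(|\bar u|^3+|\bar p|^{3/2}\big)\lesssim\varepsilon_k^{-C}\ell.
$$

All the powers of $\ell$ here are positive. For sufficiently small $\omega$, we conclude that $\bar u\in L^3_{t,x}$, $\bar p\in L^{3/2}_{t,x}$, and

$$
\int_{I_k}\big(\|R\|+\|\bar u\|_{H^2}\big)\,dt\lesssim\ell^{\omega/2}. \tag{9}
$$

Since $T_0-t\lesssim\tau$, a further decrease of $\omega$ gives

$$
\begin{aligned}
\|\bar u(t)\|_{L^\infty}&\lesssim\varepsilon_k^{-C}U\lesssim(T_0-t)^{-\frac{3-d}{5-d}-\eta},\\
\|\bar u(t)\|_{H^3}&\lesssim\varepsilon_k^{-C}r^{-3}\lesssim(T_0-t)^{-\frac6{5-d}-\eta}.
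\end{aligned} \tag{10}
$$

Fix such an $\omega$. By tameness, the integrand in (9) is $O(\ell^{-C_1})$ for some $C_1$. Choose $q>1$ with $C_1(q-1)<\omega/4$. The integral of its $q$-th power over $I_k$ is then $O(\ell^{\omega/4})$. Summing in $k$ gives

$$
\|R\|_{L^q(0,T_0;L^2)}+\|\bar u\|_{L^q(0,T_0;H^2)}\longrightarrow0\qquad(k_0\to\infty). \tag{11}
$$

Finally, $\frac12\frac d{dt}\|\bar u\|^2=(R,\bar u)$. So (11) implies that $\|\bar u(t)\|\to1$ as $k_0\to\infty$, uniformly on $[0,T_0)$.

### Step 4: removing the work of the force

Denote the time variable of $\bar u$ by $s$, and set

$$
A(s)=\frac1{\|\bar u(s)\|}\Big(1-\nu\int_0^s\frac{(\mathcal L\bar u,\bar u)}{\|\bar u\|}\,ds'\Big).
$$

Then $A\to1$ uniformly as $k_0\to\infty$. Differentiating $A\|\bar u\|$ gives

$$
A'\|\bar u\|^2+A(R,\bar u)+\nu(\mathcal L\bar u,\bar u)=0. \tag{12}
$$

In particular $|A'|\lesssim\|R\|+\|\mathcal L\bar u\|$.

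Define a new time by $t=\int_0^sA^{-1}$, and put $T=\int_0^{T_0}A^{-1}$. The fields

$$
u(t)=A\bar u(s),\qquad p(t)=A^2\bar p(s),\qquad f(t)=AA'\bar u+A^2R+\nu A\mathcal L\bar u
$$

solve (1), and $\|u(0)\|=1$. For large $k_0$, assertion (a) follows from (11). Assertion (b) is (12). Assertion (d) follows from (10), since $T-t$ is comparable to $T_0-s$.

The norm $\|u\|=A\|\bar u\|$ decreases to a limit $\sqrt e$, and $e>1-\eta$ for large $k_0$. The volume of the support tends to zero, so $u(t)\rightharpoonup0$.

In generation $k$ the $N^k$ pieces have equal Euclidean energy. By (7), their Riemannian energies agree up to a uniform factor $1+o(1)$. Each piece lies within $o(1)$ of its centre. The uniform measures on these centres converge to the self-similar measure of the maps $z\mapsto z_j+\beta z$, dilated by $\beta_0$. This is $\mathfrak m$. Its support has dimension $\log N/\log(1/\beta)=d$, and is a point if $N=1$. This proves (c).

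### Step 5: the solution across time $T$

Extend $(u,p,f)$ by zero. Since $\|u\|_{H^1}^2\lesssim\|u\|\,\|u\|_{H^2}$, we have $u\in L^2_t\mathsf V$. By (c), $u$ is weakly continuous in $\mathsf H$.

Test (1) on $[0,t]$ and let $t\uparrow T$. The boundary term at $t$ tends to zero, and the other terms are integrable. So (1) holds in distributions across $T$.

On $[0,T)$ the solution is smooth and compactly supported, so $\mathcal E=\frac12$ there. At $T$ the kinetic energy falls from $e/2$ to zero, while the integrals in $\mathcal E$ are continuous. This gives the first formula in (2).

The energy density, flux and source terms in $\mathbf D$ are integrable, because $u\in L^3_{t,x}$ and $p\in L^{3/2}_{t,x}$. For a test function $\phi$, the local energy identity before $T$ therefore gives

$$
\langle\mathbf D,\phi\rangle=\lim_{t\uparrow T}\tfrac12\int_M|u(t)|^2\phi(t)=\tfrac e2\int\phi(T,\cdot)\,d\mathfrak m.
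$$

This proves (2) and shows that $u$ is a suitable Leray–Hopf solution.

Let $\tilde u$ be any Leray–Hopf solution with the same datum and force. For $t<T$ we may use $u$ as a test field for $\tilde u$. Combining the result with the two energy relations gives

$$
\tfrac12\|\tilde u-u\|^2(t)\le-\int_0^t\big(\tilde u-u,\nabla_{\tilde u-u}u\big)\le\int_0^t\|\nabla u\|_{L^\infty}\|\tilde u-u\|^2.
$$

By Gronwall's inequality, $\tilde u=u$ on $[0,T)$. By weak continuity, $\tilde u(T)=0$. So $\tilde u$ violates the energy equality at $T$. Any weak solution satisfying the equality would be Leray–Hopf, so none exists. ∎

## 6. Consequences

**Proof of Theorem 2.** Take two solutions from Theorem 1 with $d=0$ and small $\eta$. Say $u$ concentrates $e$ at $(T,x_0)$ and $u_1$ concentrates $e_1$ at $(T_1,x_1)$. Put $\varkappa=-\sqrt{e/e_1}$, which is close to $-1$, and fix $T_*\ge T$. Define

$$
u^*(t)=\varkappa\,u_1\big(T_1+\varkappa(t-T_*)\big)\qquad\text{for }T_*<t\le T_*+T_1/|\varkappa|,
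$$

and $u^*(t)=0$ for $t\le T_*$.

This field solves (1) with pressure $\varkappa^2p_1$ and force

$$
f^*=\varkappa^2f_1+(\varkappa-\varkappa^2)\nu\mathcal Lu_1,
$$

both evaluated at the reversed time. By Theorem 1(a), $\|f^*\|_{L^1_tL^2_x}\lesssim\eta$. As in Step 5, $u^*$ is a weak solution. Its energy jumps up by $e/2$ immediately after $T_*$. Taking $T_*$ as the initial time proves (d).

The fields $u$ and $u^*$ are never nonzero at the same time. So $u+u^*$ is a weak solution with force $f+f^*$, and for it

$$
\mathcal E=\tfrac12-\tfrac e2\mathbf 1_{[T,T_*]},\qquad
\mathbf D=\tfrac e2\big(\delta_{(T,x_0)}-\delta_{(T_*,x_1)}\big).
$$

If $T_*>T$, this solution is Leray–Hopf, but the energy inequality fails from every starting time in $[T,T_*]$. This proves (c).

If $T_*=T$, the strong energy inequality holds. Choosing the two solutions in disjoint open sets gives $x_1\ne x_0$, so $\mathbf D$ has a negative atom. Changing the pressure by a function of time does not change $\mathbf D$. This proves (b).

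If $T_*=T$ and $u_1=u$, then $\mathbf D=0$. This proves the first assertion of (a).

For the second assertion, recall that compactly supported divergence-free fields satisfy

$$
\|\nabla v\|^2=2\|\operatorname{Def}v\|^2+\int_M\operatorname{Ric}(v,v).
$$

If the Ricci curvature is bounded above, the energy estimate therefore controls $L^2_tH^1_x$. Hopf's Galerkin construction [12], which needs only this bound and local compactness, gives a Leray–Hopf solution $v$ starting from $v(T)=0$ with force $f^*$. It satisfies $\|v(t)\|\le\int_T^t\|f^*\|\lesssim\eta$. Following $u$ until $T$ and $v$ afterwards gives the second solution. ∎

**Proof of Corollary 3.** For (a), use $\|u\|_{L^{q_2}}\le\|u\|_{L^\infty}^{1-2/q_2}$. The exponent $\frac{3-d}{5-d}+\eta$ tends to $\frac12$ as $d\to1$ and $\eta\to0$. So Theorem 1(d) gives $u\in L^{q_1}_tL^{q_2}_x$, for suitable $d$ and $\eta$, whenever $\frac{q_1}2(1-\frac2{q_2})<1$. This is the stated condition.

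For (b) and (c), take $d=0$. Interpolation between $L^2$ and $H^3$ gives

$$
\|u(t)\|_{H^m}\lesssim(T-t)^{-2m/5-\eta},\qquad0\le m\le3.
$$

If $0<s<1/3$ and $\eta$ is small, then $u\in L^3_tH^{s+1/2}_x\subset L^3_tB^s_{3,\infty}$. This proves (b).

If $0<s<5/4$ and $\eta$ is small, then $u\in L^1_tH^{2s}_x\cap L^2_tH^s_x$. So $u$ solves the equation with dissipation $\nu(-\Delta)^s$ and force

$$
f+\nu\Delta u+\nu(-\Delta)^su\in L^1_tL^2_x.
$$

It satisfies the corresponding energy equality before $T$ and loses $e/2$ at $T$. This proves (c). ∎

## References

1. D. Albritton, E. Brué, M. Colombo, *Non-uniqueness of Leray solutions of the forced Navier–Stokes equations*, Ann. of Math. 196 (2022).
2. T. Buckmaster, V. Vicol, *Nonuniqueness of weak solutions to the Navier–Stokes equation*, Ann. of Math. 189 (2019).
3. M. Cadiot, A. Ionescu, H. Jia, S. Palasek, *On the non-uniqueness of solutions of the axi-symmetric swirl-free Navier–Stokes equations, II*, arXiv:2611.27984.
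4. C. H. Chan, M. Czubak, *Non-uniqueness of the Leray–Hopf solutions in the hyperbolic setting*, arXiv:1006.2819.
5. C. H. Chan, M. Czubak, *Remarks on the weak formulation of the Navier–Stokes equations on the 2D hyperbolic space*, arXiv:1309.3496.
6. A. Cheskidov, P. Constantin, S. Friedlander, R. Shvydkoy, *Energy conservation and Onsager's conjecture for the Euler equations*, Nonlinearity 21 (2008).
7. A. Cheskidov, X. Luo, *Anomalous dissipation, anomalous work, and energy balance for the Navier–Stokes equations*, arXiv:1910.04204.
8. A. Cheskidov, Q. Peng, *Anomalous dissipation at Onsager-critical regularity*, arXiv:2512.24568.
9. J. Duchon, R. Robert, *Inertial energy dissipation for weak solutions of incompressible Euler and Navier–Stokes equations*, Nonlinearity 13 (2000).
10. D. Ebin, J. Marsden, *Groups of diffeomorphisms and the motion of an incompressible fluid*, Ann. of Math. 92 (1970).
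11. G. P. Galdi, F. Gazzola, *Blow-up and uniqueness of Leray–Hopf solutions to forced Navier–Stokes equations*, arXiv:2606.15189.
12. E. Hopf, *Über die Anfangswertaufgabe für die hydrodynamischen Grundgleichungen*, Math. Nachr. 4 (1951).
13. T. Hou, X. Qin, P. Song, W. Zhang, *A viscous cascade construction of nonunique Leray–Hopf solutions to the unforced 3D Navier–Stokes equations*, arXiv:2611.06117.
14. T. Hou, Y. Wang, C. Yang, *Nonuniqueness of Leray–Hopf solutions to the unforced incompressible 3D Navier–Stokes equation*, arXiv:2509.25116.
15. B. Khesin, G. Misiołek, *The Euler and Navier–Stokes equations on the hyperbolic plane*, arXiv:1205.5322.
16. Z. Lei, X. Ren, *A simplified proof of finite-time blowup of Navier–Stokes with smooth forcing*, arXiv:2611.41379.
17. J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934).
18. T. Leslie, R. Shvydkoy, *The energy measure for the Euler and Navier–Stokes equations*, arXiv:1705.04420.
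19. L. Lichtenfelz, *Nonuniqueness of solutions of the Navier–Stokes equations on negatively curved Riemannian manifolds*, arXiv:1502.06269.
20. J.-L. Lions, *Sur la régularité et l'unicité des solutions turbulentes des équations de Navier Stokes*, Rend. Sem. Mat. Univ. Padova 30 (1960).
21. T. Lundgren, W. Ashurst, *Area-varying waves on curved vortex tubes with application to vortex breakdown*, J. Fluid Mech. 200 (1989).
22. P. Maremonti, A. Tartaglione, *Existence of a weak solution to the Navier–Stokes equations enjoying the energy equality*, arXiv:2610.35517.
23. J. Petrillo, J. Glimm, *The positive defect problem: target and admissibility criteria for a programmatic search for unforced Navier–Stokes blowup*, arXiv:2609.23868.
24. V. Scheffer, *Nearly one dimensional singularities of solutions to the Navier–Stokes inequality*, Comm. Math. Phys. 110 (1987).
25. M. Shinbrot, *The energy equation for the Navier–Stokes system*, SIAM J. Math. Anal. 5 (1974).
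26. A. Shnirelman, *On the $L^2$-instability and $L^2$-controllability of steady flows of an ideal incompressible fluid*, Journées Équations aux dérivées partielles (1999).
27. T. Tao, *Finite time blowup for an averaged three-dimensional Navier–Stokes equation*, J. Amer. Math. Soc. 29 (2016).
28. V. Zakharov, *Benney equations and quasiclassical approximation in the method of the inverse problem*, Funct. Anal. Appl. 14 (1980).
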